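\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{thm}[df]{Theorem}
\newtheorem{lem}[df]{Lemma}
\newtheorem{fact}[df]{Fact}
\newtheorem{cor}[df]{Corollary}
\newtheorem{ex}[df]{Example}
\newtheorem{rem}[df]{Remark}
\newtheorem*{intt}{Theorem}
\newtheorem*{intc}{Corollary}
\numberwithin{equation}{section}
\newcommand{\CAT}{{\rm CAT}}
\newcommand{\e}{\varepsilon}

\begin{document}

\begin{center}
\Large{A direct proof of Asao's theorem on the magnitude homology of $\CAT(\kappa)$ spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Asao proved that a geodesic $\CAT(\kappa)$ space $X$ has no 4-cut shorter than $D_{\kappa}$, and deduced that its magnitude homology $MH^{l}_{n}(X)$ vanishes for $n>0$ and $0<l<D_{\kappa}$. We prove both statements directly from the definitions. The first follows from one comparison triangle. For the second, we fill any cycle by inserting one point into each of its terms. This filling needs no information on 4-cuts or curvature, and it works in every metric space for lengths below the injectivity radius.
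\end{abstract}

\section{Introduction}

Magnitude homology was defined by Hepworth--Willerton (\cite{HW}) for graphs and by Leinster--Shulman (\cite{LS}) for metric spaces, in order to categorify Leinster's magnitude (\cite{L}). It assigns to a metric space $X$ an abelian group $MH^{l}_{n}(X)$ for each degree $n$ and each length $l\geq 0$.

Asao (\cite{A}) related these groups to upper curvature bounds. Write $m_{X}$ for the infimal length of a 4-cut in $X$, and $l_{X}$ for the infimal length of a locally geodesic path that fails to be a geodesic. Write $D_{\kappa}$ for the diameter of the model surface of curvature $\kappa$. Sections 2 and 3 contain the definitions. The aim of this article is a simpler proof of the following main result of \cite{A} and its corollary, which appear below as Theorem \ref{ineq} and Corollary \ref{vanish}.

\begin{intt}[\cite{A} Theorem 4.5]
Every geodesic $\CAT(\kappa)$ space $X$ satisfies
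\[
D_{\kappa}\leq m_{X}\leq l_{X}.
\]
\end{intt}

\begin{intc}[\cite{A} Corollary 4.6]
If $X$ is a geodesic $\CAT(\kappa)$ space, then $MH^{l}_{n}(X)=0$ whenever $n>0$ and $0<l<D_{\kappa}$.
\end{intc}

In \cite{A}, the bound $D_{\kappa}\leq l_{X}$ is proved first by comparing Alexandrov angles, and $D_{\kappa}\leq m_{X}$ is derived from it. The latter bound allows one to apply the theory of Kaneta--Yoshinaga (\cite{KY}), who split the magnitude complex according to frames, identify the summands with tensor products of order complexes, and use the K\"unneth formula.

Three other approaches give vanishing theorems which cover the case $\kappa\leq 0$. Jubin (\cite{J}) assumes that there are no 4-cuts, splits the complex according to frames, and fills the cycles of each summand using the order on an interval. Gomi (\cite{G2}) allows 4-cuts, and computes the homology of geodesic spaces with a non-branching property by a spectral sequence. Asao--Wakatsuki (\cite{AW}) also allow 4-cuts, and treat geodetic spaces by minimal projective resolutions.

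Here we read off $D_{\kappa}\leq m_{X}$ from a single use of the $\CAT(\kappa)$ inequality. We then show that the vanishing requires neither this bound nor any splitting, filtration or resolution. It is a case of the next statement (Theorem \ref{inj}), where $\iota_{X}$ is the injectivity radius.

\begin{intt}
For any metric space $X$, we have $MH^{l}_{n}(X)=0$ whenever $n>0$ and $0<l<\iota_{X}$.
\end{intt}

The proof consists in computing the boundary of
\[
(x_{0},p,x_{1},\dots,x_{n}),
\]
where $p$ lies on the geodesic from $x_{0}$ to $x_{1}$ at a small distance $\e$ from $x_{0}$. The same theorem contains Gomi's vanishing theorem for uniquely geodesic spaces, and Asao's vanishing theorem for non-$\CAT(\kappa)$ spaces (Corollary \ref{locat}).

The two ideas behind this computation have earlier sources. Inserting a point just after $x_{0}$, chosen according to the given cycle, is Jubin's method within one frame (\cite{J} Lemma 7.1), and Gomi uses such insertions in his spectral sequence (\cite{G2} Section 5). The observation that a corner at $x_{1}$ survives when $p$ is close to $x_{0}$ goes back to the computation in degree two in \cite{LS}. It is applied to chains without smooth points in \cite{J} Section 4 and \cite{G1} Section 3. What we add is that, with one $\e$ for all terms of a cycle, this observation makes the insertion commute with the face maps of the whole complex. This is why frames and 4-cuts drop out.

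Sections 2 and 3 fix the notation for metric geometry and for magnitude homology. Section 4 proves the three statements above. Section 5 treats spaces of curvature $\leq\kappa$ which are not $\CAT(\kappa)$.

\section{Preliminary on metric geometry}

The material of this section is standard (\cite{BH}). We include the proofs of the two lemmas for completeness. Throughout, $(X,d)$ is a metric space and $\inf\emptyset=+\infty$.

\begin{df}
A {\it geodesic} from $a$ to $b$ is a distance preserving map $\gamma\colon[0,c]\to X$ with $\gamma(0)=a$ and $\gamma(c)=b$. We call $X$ {\it geodesic} if any two points are joined by a geodesic. The {\it injectivity radius} $\iota_{X}$ is the supremum of those $r\geq 0$ for which there is exactly one geodesic from $a$ to $b$ whenever $d(a,b)<r$.
\end{df}

We write $a\prec y\prec b$, and call $y$ {\it smooth} between $a$ and $b$, if $a\neq y\neq b$ and $d(a,y)+d(y,b)=d(a,b)$.

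\begin{lem}\label{concat}
A 1-Lipschitz map $\gamma\colon[0,c]\to X$ with $d(\gamma(0),\gamma(c))=c$ is a geodesic. In particular, if $a\prec y\prec b$, then a geodesic from $a$ to $y$ followed by a geodesic from $y$ to $b$ is a geodesic.
\end{lem}

\begin{proof}
For $s\leq t$ we have $c\leq s+d(\gamma(s),\gamma(t))+(c-t)$, so $d(\gamma(s),\gamma(t))\geq t-s$.
\end{proof}

\begin{df}
A path $\gamma\colon[0,c]\to X$ is {\it locally geodesic} if it preserves distances on a neighborhood of each point of $[0,c]$. Such a path is 1-Lipschitz and has length $c$. We let $l_{X}$ be the infimum of $c$ over the locally geodesic paths which are not geodesics.
\end{df}

Let $S_{\kappa}$ be the round sphere, the Euclidean plane or the hyperbolic plane of curvature $\kappa$. Its diameter $D_{\kappa}$ is $\pi/\sqrt{\kappa}$ if $\kappa>0$, and $+\infty$ otherwise. The law of cosines gives the following.

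\begin{fact}\label{model}
Suppose that two geodesics in $S_{\kappa}$ start at the same point and have lengths $s,t>0$ with $s+t<D_{\kappa}$. Their endpoints are at distance $s+t$ if and only if they start in opposite directions.
\end{fact}

\begin{df}
A {\it geodesic triangle} consists of three points and three geodesics joining them in pairs, called its sides. If its perimeter is less than $2D_{\kappa}$, then up to isometry there is exactly one triangle in $S_{\kappa}$ with the same side lengths, the {\it comparison triangle}. A point $u$ on a side has a {\it comparison point} $\tilde{u}$, which divides the corresponding side into the same two lengths. The space $X$ is $\CAT(\kappa)$ if
\[
d(u,v)\leq d(\tilde{u},\tilde{v})
\]
for all such triangles and all points $u,v$ on their sides.
\end{df}

\begin{lem}[\cite{BH} Proposition II.1.4]\label{unique}
If $X$ is a geodesic $\CAT(\kappa)$ space, then $D_{\kappa}\leq\iota_{X}$.
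\end{lem}

\begin{proof}
Let $\gamma,\gamma'\colon[0,c]\to X$ be geodesics from $a$ to $b$, and let $0<t<c<D_{\kappa}$. The triangle with sides $\gamma|_{[0,t]}$, $\gamma|_{[t,c]}$ and $\gamma'$ has perimeter $2c$, and its comparison triangle is a segment of length $c$ traversed twice. Thus $\gamma(t)$ and $\gamma'(t)$ have the same comparison point, and so they are equal.
\end{proof}

\section{Preliminary on magnitude homology}

From the theory of magnitude homology we need only the definitions (\cite{LS}, \cite{KY}).

\begin{df}
A {\it proper $n$-chain} is a tuple $x=(x_{0},\dots,x_{n})$ of points of $X$ in which consecutive points are distinct. Its {\it length} is $|x|=\sum_{i=1}^{n}d(x_{i-1},x_{i})$. Let $MC^{l}_{n}(X)$ be the free abelian group on the proper $n$-chains of length $l$. For $1\leq i\leq n-1$ put
\[
\partial^{i}x=
\begin{cases}
(x_{0},\dots,x_{i-1},x_{i+1},\dots,x_{n}) & \text{if } x_{i-1}\prec x_{i}\prec x_{i+1},\\
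0 & \text{otherwise}.
\end{cases}
\]
The {\it magnitude homology} $MH^{l}_{*}(X)$ is the homology of $MC^{l}_{*}(X)$ with the differential $\partial=\sum_{i=1}^{n-1}(-1)^{i}\partial^{i}$.
\end{df}

\begin{df}
A {\it 4-cut} is a chain $x=(x_{0},x_{1},x_{2},x_{3})$ such that
\[
x_{0}\prec x_{1}\prec x_{2},\qquad x_{1}\prec x_{2}\prec x_{3},\qquad d(x_{0},x_{3})<|x|.
\]
We put $m_{X}=\inf\{|x| : x \text{ is a 4-cut}\}$.
\end{df}

\section{Magnitude homology of $\CAT(\kappa)$ spaces}

We prove the inequalities first and the vanishing second. The two proofs are independent of each other.

\begin{thm}\label{ineq}
Every geodesic $\CAT(\kappa)$ space $X$ satisfies $D_{\kappa}\leq m_{X}\leq l_{X}$.
\end{thm}

\begin{proof}
Suppose that $x=(x_{0},x_{1},x_{2},x_{3})$ is a 4-cut with $|x|<D_{\kappa}$. By Lemma \ref{concat}, there is a geodesic triangle with vertices $x_{0},x_{2},x_{3}$ whose side from $x_{0}$ to $x_{2}$ passes through $x_{1}$. Its perimeter is $|x|+d(x_{0},x_{3})<2D_{\kappa}$, so
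\[
d(\tilde{x}_{1},\tilde{x}_{3})\geq d(x_{1},x_{3})=d(x_{1},x_{2})+d(x_{2},x_{3})=d(\tilde{x}_{1},\tilde{x}_{2})+d(\tilde{x}_{2},\tilde{x}_{3}).
\]
By the triangle inequality this is an equality, and by Fact \ref{model} the two sides at $\tilde{x}_{2}$ start in opposite directions. Their lengths add up to $|x|$, so Fact \ref{model} also gives $d(x_{0},x_{3})=d(\tilde{x}_{0},\tilde{x}_{3})=|x|$. This is impossible for a 4-cut. Hence $D_{\kappa}\leq m_{X}$.

Now let $\gamma\colon[0,c]\to X$ be locally geodesic and not a geodesic. By compactness, choose $0=t_{0}<\dots<t_{N}=c$ with $N\geq 2$ such that $\gamma$ preserves distances on each $[t_{i-2},t_{i}]$, and put $y_{i}=\gamma(t_{i})$. Lemma \ref{concat} gives $d(y_{0},y_{N})<t_{N}$. Let $k$ be the least index with $d(y_{0},y_{k})<t_{k}$, so that $k\geq 3$. We have $y_{0}\prec y_{k-2}\prec y_{k-1}$ by the minimality of $k$, and $y_{k-2}\prec y_{k-1}\prec y_{k}$ by the choice of the partition. Thus $(y_{0},y_{k-2},y_{k-1},y_{k})$ is a 4-cut of length $t_{k}\leq c$. Hence $m_{X}\leq l_{X}$.
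\end{proof}

\begin{rem}
The second paragraph is the induction of \cite{KY} Lemma 2.4, applied to points of $\gamma$, and it is valid in any metric space. In a geodesic space we even have $m_{X}=l_{X}$. Indeed, joining the consecutive points of a 4-cut $x$ by geodesics gives a path of length $|x|$ which is locally geodesic by Lemma \ref{concat}, and is not a geodesic. The equivalence of $m_{X}=\infty$ and $l_{X}=\infty$ is in \cite{J} Proposition 5.2.
\end{rem}

\begin{thm}\label{inj}
For any metric space $X$, we have $MH^{l}_{n}(X)=0$ whenever $n>0$ and $0<l<\iota_{X}$.
\end{thm}

\begin{proof}
For $\e>0$, define a homomorphism $h_{\e}\colon MC^{l}_{*}(X)\to MC^{l}_{*+1}(X)$ on a generator $x=(x_{0},\dots,x_{n})$ as follows. Since $d(x_{0},x_{1})\leq l<\iota_{X}$, there is a unique geodesic $\gamma$ from $x_{0}$ to $x_{1}$. If $\e<d(x_{0},x_{1})$, put
\[
h_{\e}x=(x_{0},p,x_{1},\dots,x_{n}),\qquad p=\gamma(\e),
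\]
which is a proper chain of length $l$. Otherwise put $h_{\e}x=0$.

Fix $x$. We claim that for all sufficiently small $\e<d(x_{0},x_{1})$,
\begin{equation}\label{faces}
\partial^{1}h_{\e}x=x,\qquad \partial^{i+1}h_{\e}x=h_{\e}\partial^{i}x\quad(1\leq i\leq n-1).
\end{equation}
The first identity holds because $x_{0}\prec p\prec x_{1}$. For the second there are three cases.
\begin{itemize}
\item[(i)] Let $i\geq 2$. Then $x_{i}$ has the same two neighbors in $h_{\e}x$ as in $x$, and deleting it does not change $x_{0}$, $x_{1}$ or $p$. So the two sides agree.
\item[(ii)] Let $i=1$ and $x_{0}\prec x_{1}\prec x_{2}$. By Lemma \ref{concat}, $\gamma$ followed by the geodesic from $x_{1}$ to $x_{2}$ is a geodesic from $x_{0}$ to $x_{2}$. It is the only one, since $d(x_{0},x_{2})\leq l$. Hence $p\prec x_{1}\prec x_{2}$, and $h_{\e}$ inserts the same point $p$ into $\partial^{1}x$. Both sides equal $(x_{0},p,x_{2},\dots,x_{n})$.
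\item[(iii)] Let $i=1$ and $\delta:=d(x_{0},x_{1})+d(x_{1},x_{2})-d(x_{0},x_{2})>0$. For $\e<\delta/2$ we have
\[
d(p,x_{1})+d(x_{1},x_{2})-d(p,x_{2})\geq\delta-2\e>0,
\]
so both sides are zero.
\end{itemize}
The alternating sum of (\ref{faces}) reads $\partial h_{\e}x=-x-h_{\e}\partial x$. A cycle $z\in MC^{l}_{n}(X)$ involves only finitely many generators, so one $\e$ is small enough for all of them. Then $z=-\partial h_{\e}z$.
\end{proof}

\begin{cor}\label{vanish}
If $X$ is a geodesic $\CAT(\kappa)$ space, then $MH^{l}_{n}(X)=0$ whenever $n>0$ and $0<l<D_{\kappa}$.
\end{cor}

\begin{proof}
Combine Lemma \ref{unique} and Theorem \ref{inj}.
\end{proof}

\begin{ex}
A uniquely geodesic space has $\iota_{X}=\infty$, so its magnitude homology vanishes for all $n>0$ and $l>0$. This applies to Euclidean spaces, hyperbolic spaces and metric trees. For a circle or a round sphere of radius $r$, we obtain the vanishing for $0<l<\pi r$. The circle has $MH^{\pi r}_{2}\neq 0$ (\cite{KY} Section 5.4), so the ranges in Theorem \ref{inj} and Corollary \ref{vanish} cannot be enlarged in general.
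\end{ex}

\section{Magnitude homology of non-$\CAT(\kappa)$ spaces}

Recall that $X$ has {\it curvature} $\leq\kappa$ if each point is the center of a $\CAT(\kappa)$ ball. It is {\it proper} if its closed balls are compact, and {\it cocompact} if the images of one compact set under the isometries of $X$ cover $X$. A {\it closed geodesic} is an isometrically embedded circle, and ${\rm Sys}(X)$ is the infimal length of a closed geodesic.

\begin{cor}[\cite{A} Corollary 6.5]\label{locat}
Suppose that $X$ is a round sphere, or that $X$ is cocompact, proper, geodesic, of curvature $\leq\kappa$ and not $\CAT(\kappa)$. Then $MH^{l}_{n}(X)=0$ whenever $n>0$ and $0<l<\iota_{X}={\rm Sys}(X)/2$.
\end{cor}

\begin{proof}
The vanishing for $0<l<\iota_{X}$ is Theorem \ref{inj}. The equality ${\rm Sys}(X)=2\iota_{X}$ is clear for a sphere, and under the other hypotheses it is \cite{BH} Proposition II.4.16.
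\end{proof}

The proof in \cite{A} quotes the same equality. In addition it needs the estimate $\iota_{X}\leq m_{X}$ (\cite{A} Proposition 6.4), which is obtained there from the Arzel\`a--Ascoli theorem, Alexandrov's lemma and angle comparison along a family of geodesics. That estimate plays no role here, and we do not reprove it.

\begin{ex}
The projective space $\mathbb{RP}^{k}$ of curvature $1$ has injectivity radius $\pi/2$. Hence $MH^{l}_{n}(\mathbb{RP}^{k})=0$ for $n>0$ and $0<l<\pi/2$.
\end{ex}

\begin{rem}
We have also not used the separate assertion in \cite{A} Theorem 5.3 that a closed geodesic of length $2\pi r$ in a metric space forces $MH^{\pi r}_{2}\neq 0$. That assertion needs a further hypothesis. The map $t\mapsto d(t,\cdot)$ embeds a circle isometrically in its space of continuous functions with the supremum norm, whereas $MH^{l}_{2}$ of every normed space is zero.

To see the latter, take a proper chain $(a,y,b)$. If $y$ is not smooth between $a$ and $b$, the chain is a boundary by the computation in case (iii), with $p$ on the straight segment. If $a\prec y\prec b$, put $q=(a+y)/2$ and $m=(a+b)/2$. Then $(a,q,m,b)$ and $(a,q,y,b)$ are proper chains of length $d(a,b)$, and
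\[
\partial\big((a,q,m,b)-(a,q,y,b)\big)=(a,y,b)-(a,m,b).
\]
So every 2-cycle is homologous to a combination of the chains $(a,(a+b)/2,b)$. Their boundaries $-(a,b)$ are linearly independent, so this combination is zero.
\end{rem}

\begin{thebibliography}{AW}
\bibitem[A]{A} Y. Asao, \emph{Magnitude homology of geodesic metric spaces with an upper curvature bound}, arXiv:1903.11794. Statements are quoted from the arXiv version.
\bibitem[AW]{AW} Y. Asao and S. Wakatsuki, \emph{Minimal projective resolution and magnitude homology of geodetic metric spaces}, arXiv:2408.12147.
\bibitem[BH]{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren der mathematischen Wissenschaften 319, Springer, 1999.
\bibitem[G1]{G1} K. Gomi, \emph{Smoothness filtration of the magnitude complex}, arXiv:1809.06593.
\bibitem[G2]{G2} K. Gomi, \emph{Magnitude homology of geodesic space}, arXiv:1902.07044.
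\bibitem[HW]{HW} R. Hepworth and S. Willerton, \emph{Categorifying the magnitude of a graph}, Homology Homotopy Appl. 19 (2017), 31--60.
\bibitem[J]{J} B. Jubin, \emph{On the magnitude homology of metric spaces}, arXiv:1803.05062.
\bibitem[KY]{KY} R. Kaneta and M. Yoshinaga, \emph{Magnitude homology of metric spaces and order complexes}, arXiv:1803.04247.
\bibitem[L]{L} T. Leinster, \emph{The magnitude of metric spaces}, Doc. Math. 18 (2013), 857--905.
\bibitem[LS]{LS} T. Leinster and M. Shulman, \emph{Magnitude homology of enriched categories and metric spaces}, Algebr. Geom. Topol. 21 (2021), 2175--2221; arXiv:1711.00802.
\end{thebibliography}

\end{document}
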